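\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\E{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title[Quantitative Steinitz Theorem and Asymmetry]{The B\'ar\'any--Katchalski--Pach Diameter Conjecture for Bodies of Bounded Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steinitz theorem, Quantitative Helly theorem, Minkowski asymmetry, Zonotope, Positive spanning set}
\subjclass[2020]{Primary 52A35; Secondary 52A23, 52A27}

\begin{document}

\begin{abstract}
B\'ar\'any, Katchalski, and Pach conjectured that every finite family of convex sets in $\R^d$ has $2d$ members whose intersection has diameter at most $C\sqrt d$ times that of the whole intersection. We prove this bound with the additional factor $s$, where $s$ is the Minkowski asymmetry of the intersection. This confirms the conjecture, with exactly $2d$ sets and without logarithmic loss, for all intersections of bounded asymmetry. Dually, we obtain the optimal order in the quantitative Steinitz theorem for such bodies. The proof first selects more than $2d$ points and then uses a long linear dependence to remove the surplus. The conjecture for unbounded asymmetry is not settled here.
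\end{abstract}

\maketitle

\section{Introduction and Notation}

A classical theorem of Steinitz states that an interior point of the convex hull of a set $X \subset \R^d$ is already interior to the convex hull of at most $2d$ points of $X$. The cross-polytope shows that $2d$ cannot be lowered. B\'ar\'any, Katchalski, and Pach \cite{BKP} made this result quantitative: if $\conv(X)$ contains the Euclidean unit ball $\B^d$, then the convex hull of some $2d$ points of $X$ contains a concentric ball whose radius depends only on $d$. The polar statement is a Helly theorem for the diameter. They conjectured that the loss in that theorem is of order $\sqrt d$.

The first polynomial bound for the diameter is due to Brazitikos \cite{Br2}. It was lowered to order $d^3$ in \cite{IN1} and to order $d^2$ in \cite{AAK}. For the Steinitz radius, Ivanov and Nasz\'odi \cite{IN2} obtained a lower bound of order $d^{-2}$. They also showed that the convex hull of $2d$ unit vectors never contains a concentric ball of radius larger than $2/\sqrt d$. A recent preprint gives the following linear estimate \cite[Theorem~2.1]{Lin}.

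\begin{proposition} \label{prop:linear}
Let $d \geq 3$ and $X \subset \R^d$ be finite with $\B^d \subset \conv(X)$. Then some $S \subset X$ with $|S| \leq 2d$ satisfies $\frac{1}{2d+1}\B^d \subset \conv(S)$.
\end{proposition}

The order $\sqrt d$ has been reached when more sets may be selected \cite{DS}. It has also been reached for origin-symmetric bodies by spectral sparsification \cite{Ba,Br1}. The latter method selects $(1+\varepsilon)d$ antipodal pairs, hence more than $2d$ points, and its constants deteriorate as $\varepsilon \to 0$.

We obtain the conjectured order with exactly $2d$ points as soon as the body is symmetric up to a constant factor. The \emph{Minkowski asymmetry} $s(K)$ of a convex body $K \subset \R^d$ is the least $s$ such that $c-K \subset s(K-c)$ for some $c \in \R^d$. It lies in $[1,d]$ and equals $1$ precisely for centrally symmetric bodies.

\begin{theorem} \label{thm:steinitz}
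There is an absolute constant $C$ with the following property. Let $X \subset \R^d$ be finite, $s \geq 1$, and let $Q = \conv(X)$ satisfy $\B^d \subset Q$ and $-Q \subset sQ$. Then there exists $S \subset X$ with $|S| \leq 2d$ and
\[
    \frac{1}{C s \sqrt d}\, \B^d \subset \conv(S).
\]
\end{theorem}

\begin{corollary} \label{cor:helly}
There is an absolute constant $C$ such that any finite family of closed convex sets in $\R^d$ whose intersection $K$ is a convex body has at most $2d$ members whose intersection has diameter at most $C s(K) \sqrt d \, \diam(K)$.
\end{corollary}

For every fixed $s$, the order $1/\sqrt d$ in Theorem~\ref{thm:steinitz} is best possible. This follows by applying the upper bound from \cite{IN2} to a dense symmetric subset of a sphere. The theorem improves the order in Proposition~\ref{prop:linear} whenever $s = o(\sqrt d)$. We have not been able to remove the factor $s$, so our results fall short of the full conjecture.

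Let us point out what distinguishes $s>1$ from $s=1$. For a symmetric polytope, one may select points up to sign and choose the signs afterwards. For any $s>1$, however close to $1$, the ray opposite to a vertex may meet the relative interior of a facet. Reversing even one point can then require $d$ new ones. Our proof therefore never reverses a selected point.

The argument has two parts. A \emph{family} is a finite list of vectors $z^j = w_j v^j$ with $w_j > 0$ and $v^j \in X$, where repetitions are allowed. Its \emph{weight} is $\sum_j w_j$ and its \emph{zonotope} is $\sum_j [-z^j,z^j]$. The first part needs no assumption on the asymmetry.

\begin{theorem} \label{thm:family}
For every integer $M \geq 1$, there is a constant $C_M$ with the following property. If $X \subset \R^d$ is finite and $\B^d \subset \conv(X)$, then there exist $k \geq 0$ and a family $z^1, \ldots, z^{d+k}$ such that
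\begin{enumerate}[(i)]
\item its weight is at most $C_M \sqrt d$ and its zonotope contains $\B^d$, and
\item $\sum_j \nu_j z^j = 0$ for some $\nu \in [-1,1]^{d+k}$ with at least $Mk$ entries in $\{-1,1\}$.
\end{enumerate}
\end{theorem}

The surplus $k$ may be large, but it always comes with a dependence that is much longer. We prove Theorem~\ref{thm:family} in Section~\ref{sec:family}, after two preparatory lemmas in Section~\ref{sec:sampling}. The second part is carried out in Section~\ref{sec:closing}. As in \cite{Na,AAK}, we use Carath\'eodory's theorem to add $d$ points that balance the family, which gives $2d+k$ points. We then show that (ii) allows us to discard $k$ of them at the cost of a constant factor.

We end this section with some notation. We write $[m] = \{1,\ldots,m\}$, $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_1$ for the $\ell_1$-norm. For $a \in \R^m$, the vector $|a|$ consists of the absolute values of the entries, and $a_1^* \geq \ldots \geq a_m^*$ is its decreasing rearrangement. For $\beta \in \R^m$ with non-negative entries, we set $[-\beta,\beta]_\square = \prod_{i} [-\beta_i,\beta_i]$. The orthogonal projection of a set $\Omega$ onto a subspace $F$ is $\Omega|F$, and the \emph{Minkowski difference} of two sets is $K \ominus L = \{x : x+L \subset K\}$. We repeatedly use that a standard Gaussian vector $g$ in a subspace $F$ satisfies
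\begin{equation} \label{eq:gauss}
    \E\, |g^T y| = \sqrt{2/\pi}\, \|y|F\|
    \quad \text{and} \quad
    \E\, \|g\| \leq \sqrt{\dim F}.
\end{equation}

\section{Sampling Generators of Zonotopes}
\label{sec:sampling}

Our first lemma replaces a zonotope by one with few generators, up to an additive cube. The number of generators depends on their total length and not on the dimension. The use of the volume of a Minkowski difference as a separately convex function is due to Reis and Rothvoss \cite{RR}, who apply it to the opposite inclusion. We combine it with a level set of a product of cosines, a device used by Alon and Klartag \cite{AK}.

\begin{lemma} \label{lem:sampling}
Let $t^1, \ldots, t^p \in \R^m$ and write $Z_\xi = \sum_{j} \xi_j [-t^j,t^j]$ for $\xi \in [0,\infty)^p$. Let $\lambda \in [0,\infty)^p$, $c \in (0,\infty)^p$, and $N>0$ with $N \geq \sum_j \lambda_j \|t^j\|$. Then there exists $\xi \in [0,\infty)^p$ with at most $11N$ non-zero entries such that
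\[
    c^T \xi \leq 11\, c^T \lambda
    \quad \text{and} \quad
    Z_\lambda \subset Z_\xi + [-1,1]^m.
\]
\end{lemma}
\begin{proof}
We may assume that $p \geq 1$ and that all $\lambda_j$ and $t^j$ are non-zero. Consider the log-concave probability density $\varphi(x) = \prod_{i} \cos^2(\pi x_i/2)$ on $[-1,1]^m$. Under this density, the functions $\partial_i \log \varphi = -\pi \tan(\pi x_i/2)$ are independent with mean $0$ and variance $\pi^2$. Hence, $\int |t^T \nabla \varphi| \leq \pi \|t\|$ for all $t \in \R^m$.

The sets $\Omega_\rho = \{\varphi \geq \rho\}$, $\rho \in (0,1)$, are origin-symmetric convex bodies in the cube. Since $\varphi$ is unimodal on every line, we have for $t \neq 0$ that
\[
    \int |t^T \nabla \varphi| = \int_0^1 2 \|t\| \vol_{m-1}(\Omega_\rho | t^\perp) \, d\rho,
    \qquad
    1 = \int_0^1 \vol_m(\Omega_\rho) \, d\rho.
\]
Consequently, one of these sets, say $\Omega$, satisfies
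\begin{equation} \label{eq:perimeter}
    \sum_{j \in [p]} 2 \lambda_j \|t^j\| \vol_{m-1}(\Omega | (t^j)^\perp) \leq \pi N \vol_m(\Omega).
\end{equation}

We define
\[
    V(\xi) = \vol_m(\Omega + Z_\xi)
    \quad \text{and} \quad
    f(\xi) = \vol_m\big((\Omega + Z_\xi) \ominus Z_\lambda\big).
\]
Then $f \leq V$ and $f(\lambda) \geq V(0)$. The function $V$ is affine in each variable. By the Brunn--Minkowski inequality, $\rho \mapsto \log V(\rho\lambda)$ is concave, and its derivative at $0$ is at most $\pi N$ by \eqref{eq:perimeter}. Thus,
\begin{equation} \label{eq:growth}
    V(2\lambda) \leq e^{2\pi N} V(0).
\end{equation}

Next, we observe that $f$ is convex in each variable. Fix all variables except $\xi_j$, and fix a line parallel to $t^j$. The set in the definition of $f$ is the intersection of the translates $\Omega + Z_\xi - z$, $z \in Z_\lambda$. Whether the line meets such a translate does not depend on $\xi_j$. If it does, both endpoints of the resulting chord move outwards with speed $\|t^j\|$ as $\xi_j$ grows. The intersection of all these chords therefore has length $0$ or $\max\{0, \ell + 2\xi_j \|t^j\|\}$ for some $\ell \in \R$. Integrating over the lines proves the claim.

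Now, let $\Gamma = c^T \lambda$ and let $n_1, \ldots, n_p$ be independent Poisson variables with means $N c_j \lambda_j / \Gamma$. We set $n = \sum_j n_j$ and $\xi_j = n_j \Gamma / (N c_j)$. Then $\E\, \xi = \lambda$ and $c^T \xi = n \Gamma / N$. Jensen's inequality, applied to one variable at a time, gives $\E f(\xi) \geq V(0)$. A Poisson variable $Y$ with mean $\mu$ satisfies $\E\, 2^Y = e^\mu$ and $\E\, Y 2^Y = 2\mu e^\mu$. Since $V$ is affine in each variable, this yields $\E\, 2^n V(\xi) = e^N V(2\lambda)$. From \eqref{eq:growth} and $e^{1+2\pi} < 2^{11}$, we obtain
\[
    \E\big( f(\xi) \mathbf{1}_{\{n > 11N\}} \big)
    \leq 2^{-11N} e^{(1+2\pi)N} V(0)
    < V(0).
\]
Hence, some outcome has $n \leq 11N$ and $f(\xi) > 0$. For this outcome, a translate of $Z_\lambda$ lies in $\Omega + Z_\xi$. Both sets are convex and origin-symmetric, so $Z_\lambda \subset \Omega + Z_\xi$.
\end{proof}

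Before we apply Lemma~\ref{lem:sampling}, we shall cut off the large coordinates of the generators. This is done with the following standard truncation estimate, whose proof we include for completeness.

\begin{lemma} \label{lem:truncation}
Let $Y_1, \ldots, Y_n$ be independent copies of a bounded real random variable $Y$, let $\varepsilon_1, \ldots, \varepsilon_n$ be independent uniform signs that are independent of them, and set $\tau = \E\, |\sum_l \varepsilon_l Y_l|$. Then
\[
    \E\big( |Y| \mathbf{1}_{\{|Y| > 4\tau\}} \big) \leq \frac{4\tau}{3n}
    \quad \text{and} \quad
    \E\big( Y^2 \mathbf{1}_{\{|Y| \leq 4\tau\}} \big) \leq \frac{6\tau^2}{n}.
\]
\end{lemma}
\begin{proof}
We may assume $\tau > 0$. For fixed $Y_1, \ldots, Y_n$, omitting summands does not increase the average of $|\sum_l \varepsilon_l Y_l|$ over the signs. In particular, $\E \max_l |Y_l| \leq \tau$, so all $|Y_l|$ are at most $4\tau$ with probability at least $3/4$. Considering the disjoint events that exactly one $|Y_l|$ exceeds $4\tau$ gives $\tau \geq \frac34 n\, \E( |Y| \mathbf{1}_{\{|Y| > 4\tau\}})$.

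For the second claim, let $W = \sum_l \varepsilon_l Y_l \mathbf{1}_{\{|Y_l| \leq 4\tau\}}$ and $v = \E\, W^2$. Then $\E\, |W| \leq \tau$ and $\E\, W^4 \leq 3v^2 + 16 \tau^2 v$. H\"older's inequality shows $v^3 \leq \tau^2 (3v^2 + 16\tau^2 v)$, and therefore $v \leq 6\tau^2$.
\end{proof}

\section{Families with a Long Dependence}
\label{sec:family}

In this section we prove Theorem~\ref{thm:family}. We start from a list of points of maximal volume and determine the largest length $r$ of a dependence that can be created by adding few points to it. The absence of longer dependences then allows us to cover the ball with few further points.

Throughout, we set $L = 6M$ and $\Lambda = 7L$. Choose $m$ and $b^1, \ldots, b^m \in X$, repetitions allowed, such that
\[
    \Lambda^{-m} \det \Big( \sum_{i \in [m]} b^i (b^i)^T \Big)
\]
is maximal. The maximum exists and is positive since $X$ spans $\R^d$ and the determinant grows at most polynomially in $m$. Let $R \in \R^{d \times m}$ have the columns $b^i$, and define $A = RR^T$ and $T = R^T A^{-1}$. Then $RT$ is the identity, $\|Tx\|^2 = x^T A^{-1} x$, and $P = I_m - TR$ is the orthogonal projection onto the kernel of $R$. Appending $v \in X$ to the list multiplies the determinant by $1 + \|Tv\|^2$, while deleting $b^i$ multiplies it by $P_{ii}$. Maximality thus gives
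\begin{equation} \label{eq:optimal}
    \|Tv\|^2 \leq \Lambda \quad (v \in X)
    \qquad \text{and} \qquad
    P_{ii} \leq \frac{1}{\Lambda} \quad (i \in [m]).
\end{equation}
Since $P$ has trace $m-d$, we have in particular $m \leq 2d$.

A \emph{relation of size $p \geq 0$} is an identity
\[
    \sum_{l \in [p]} \alpha_l u^l = Ra
\]
with $u^1, \ldots, u^p \in X$, $\alpha \in \R^p$, and $a \in \R^m$. Its \emph{mass} is $\|\alpha\|_1 + \|a\|_1$. We call $j \in [m]$ \emph{reached} if some relation of size at most $j/L$ and mass $1$ satisfies
\begin{equation} \label{eq:reached}
    a_j^* \geq \tfrac18\, m^{-1/4} j^{-3/4}.
\end{equation}
Let $r$ be the largest reached number, with $r = 0$ if there is none.

\begin{lemma} \label{lem:relations}
If $q \geq r$ is an integer, then every relation of size at most $q/L$ satisfies
\begin{equation} \label{eq:relation}
    \|a\|_1 \leq \|\alpha\|_1 + 2\sqrt q\, \|a\|.
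\end{equation}
Moreover, $m - d \leq r/L$.
\end{lemma}
\begin{proof}
By homogeneity, we may assume that the mass is $1$. No $j > q$ is reached, and $\sum_{j \in [m]} j^{-3/4} \leq 4m^{1/4}$. Hence, $\sum_{j > q} a_j^* \leq \frac12$, which gives
\[
    \sum_{j > q} a_j^* \leq \|\alpha\|_1 + \sum_{j \leq q} a_j^*.
\]
Together with $\sum_{j \leq q} a_j^* \leq \sqrt q\, \|a\|$, this proves \eqref{eq:relation}.

Now, let $a$ be a standard Gaussian vector in the kernel of $R$. It defines a relation of size $0$. By \eqref{eq:gauss}, \eqref{eq:optimal}, and \eqref{eq:relation} with $q = r$,
\[
    \sqrt{\frac{2\Lambda}{\pi}}\,(m-d)
    \leq \sqrt{\frac{2}{\pi}} \sum_{i \in [m]} \sqrt{P_{ii}}
    = \E\, \|a\|_1
    \leq 2 \sqrt{r(m-d)}.
\]
It follows that $m-d \leq 2\pi r/\Lambda \leq r/L$.
\end{proof}

The next lemma shows that the points $b^i$ alone cover the ball, except in a subspace of dimension $O(r)$. We write $C_1 = 9L$ and note that $1 + 2\sqrt{2L\Lambda} \leq C_1$. If $r \geq L$, we further set $n = \lfloor r/L \rfloor$, so that $1 \leq n \leq r/L \leq 2n$.

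\begin{lemma} \label{lem:rows}
There exist a subspace $F \subset \R^d$ with $\dim F \leq 16r$ and a vector $\gamma \in [0,\infty)^m$ such that
\[
    \B^d \cap F^\perp \subset R\, [-\gamma,\gamma]_\square
    \quad \text{and} \quad
    \sum_{i \in I} \gamma_i \leq 4 C_1 \sqrt{|I|} \quad \text{for all } I \subset [m].
\]
If $r < L$, then we may take $F = \{0\}$.
\end{lemma}
\begin{proof}
We first find $F$ such that
\begin{equation} \label{eq:l1}
    \|Tx\|_1 \leq 3 C_1 \|x\| \quad \text{for all } x \in F^\perp.
\end{equation}
If $r < L$, we apply \eqref{eq:relation} with $q = L$ to the relation $v = R(Tv)$ for $v \in X$. It gives $\|Tv\|_1 \leq 1 + 2\sqrt{L\Lambda} \leq C_1$. Since $\B^d \subset \conv(X)$, we obtain \eqref{eq:l1} with $F = \{0\}$.

Let $r \geq L$ and $\|x\| = 1$. Take independent, identically distributed points $u^1, \ldots, u^n \in X$ with mean $x$, and set $a = \sum_l Tu^l$. Then $\E\, \|a\|_1 \geq n \|Tx\|_1$, and $\E\, \|a\| \leq n \|Tx\| + \sqrt{n\Lambda}$ by \eqref{eq:optimal}. We take expectations in \eqref{eq:relation} with $q = r$ and divide by $n$. By homogeneity, this yields
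\begin{equation} \label{eq:l1l2}
    \|Tx\|_1 \leq C_1 \|x\| + 2\sqrt r\, \|Tx\| \quad \text{for all } x \in \R^d.
\end{equation}
If $16r \geq d$, we take $F = \R^d$. Otherwise, let $F$ be spanned by right singular vectors of $T$ for its $16r$ largest singular values, and let $\sigma > 0$ be the smallest of these values. Let $g$ be a standard Gaussian vector in $T(F)$. The diagonal entries of the projection onto $T(F)$ lie in $[0,1]$ and sum to $16r$. Moreover, $g = Tx$ for some $x$ with $\|x\| \leq \|g\|/\sigma$. Thus, \eqref{eq:gauss} and \eqref{eq:l1l2} show
\[
    \sqrt{2/\pi} \cdot 16 r \leq \E\, \|g\|_1 \leq \Big( \frac{C_1}{\sigma} + 2\sqrt r \Big) 4 \sqrt r,
\]
so $\sigma \leq C_1/\sqrt r$. Since $\|Tx\| \leq \sigma \|x\|$ on $F^\perp$, inequality \eqref{eq:l1l2} now implies \eqref{eq:l1}.

Finally, choose $y^i \in F^\perp$ with $(Tx)_i = x^T y^i$ for all $x \in F^\perp$, and set $\gamma_i = \|y^i\|$. The claimed inclusion follows from $x = RTx$. For $I \subset [m]$, we insert a standard Gaussian vector in the span of $\{y^i : i \in I\}$ into \eqref{eq:l1}. Taking expectations gives $\sqrt{2/\pi} \sum_{i \in I} \gamma_i \leq 3 C_1 \sqrt{|I|}$, which completes the proof.
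\end{proof}

It remains to cover the ball in $F$. We may add only $r/L$ points, which can be far fewer than $\dim F$. This is where we use Lemma~\ref{lem:sampling}.

\begin{lemma} \label{lem:repair}
Let $r \geq L$ and let $F \subset \R^d$ be a subspace with $\dim F \leq 16r$. Then there exist $\xi \in [0,\infty)^X$ with at most $r/L$ non-zero entries and $\delta \in (0,\infty)^m$ such that
\[
    \B^d \cap F \subset \sum_{v \in X} \xi_v [-v,v] + R\, [-\delta,\delta]_\square.
\]
Moreover, for a constant $C_2$ depending only on $L$,
\[
    \sum_{v \in X} \xi_v \leq C_2 \sqrt r
    \quad \text{and} \quad
    \sum_{i \in I} \delta_i \leq C_2 (m|I|)^{1/4} \quad \text{for all } I \subset [m] \text{ with } |I| \geq r.
\]
\end{lemma}
\begin{proof}
We may assume $F \neq \{0\}$. Let $\theta$ be uniformly distributed on the unit sphere of $F$. Using barycentric coordinates in a triangulation of $\conv(X)$, we choose a random point $u \in X$ with $\E(u \mid \theta) = \theta$. Jensen's inequality and \eqref{eq:gauss} give
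\[
    \E\, |u^T y| \geq \E\, |\theta^T y| \geq \sqrt{\frac{2}{\pi \dim F}}\, \|y|F\| \geq \frac{\|y|F\|}{6\sqrt r}
\]
for all $y \in \R^d$. With $\lambda_v = 6\sqrt r\, \mathbb{P}(u = v)$, a comparison of support functions thus shows
\begin{equation} \label{eq:reserve}
    \B^d \cap F \subset \sum_{v \in X} \lambda_v [-v,v].
\end{equation}

Let $u^1, \ldots, u^n$ be independent copies of $u$ with independent uniform signs $\varepsilon_l$. We set $a = \sum_l \varepsilon_l Tu^l$ and $\tau_i = \E\, |a_i|$. By \eqref{eq:optimal} and \eqref{eq:relation},
\[
    \sum_{i \in [m]} \tau_i \leq n + 2\sqrt{r n \Lambda} \leq C_1 n.
\]
After reordering the $b^i$, we may assume $\tau_i \leq C_1 n / i$. For $v \in X$, we split $Tv = h^v + t^v$, where $h^v$ keeps the entries with $|(Tv)_i| > 4\tau_i$ and $t^v$ keeps the others. Lemma~\ref{lem:truncation} yields
\begin{equation} \label{eq:split}
    \E\, \|h^u\|_1 \leq \frac43 C_1
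    \quad \text{and} \quad
    \E\, (t^u_i)^2 \leq \frac{6 C_1^2 n}{i^2}.
\end{equation}

Define $\beta_i = 231 L C_1 m^{1/4} i^{-3/4}$ and let $\tilde t^v$ have the entries $t_i^v/\beta_i$. From \eqref{eq:split} and $\sum_{i \in [m]} i^{-1/2} \leq 2\sqrt m$, we obtain $\E\, \|\tilde t^u\|^2 \leq 12 n/(231L)^2$. Since $n \leq r$,
\[
    \sum_{v \in X} \lambda_v \|\tilde t^v\|
    \leq \frac{6\sqrt{12 r n}}{231 L}
    \leq \frac{r}{11L}.
\]
We apply Lemma~\ref{lem:sampling} to the vectors $\tilde t^v$ with $N = r/(11L)$ and $c_v = 1 + \|h^v\|_1$. By \eqref{eq:split}, we have $c^T \lambda \leq 12 C_1 \sqrt r$. After scaling the coordinates back, we obtain $\xi$ with at most $r/L$ non-zero entries, $c^T \xi \leq 132 C_1 \sqrt r$, and
\[
    \sum_{v \in X} \lambda_v [-t^v,t^v] \subset \sum_{v \in X} \xi_v [-t^v,t^v] + [-\beta,\beta]_\square.
\]

We apply $R$ to this inclusion and use $v = Rh^v + Rt^v$ on both sides. Together with \eqref{eq:reserve}, this gives the claimed inclusion for
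\[
    \delta = \beta + \sum_{v \in X} (\lambda_v + \xi_v) |h^v|.
\]
Finally, $\sum_v \xi_v \leq c^T \xi$ and $\|\delta - \beta\|_1 \leq 144 C_1 \sqrt r$, while $\sum_{i \in I} \beta_i \leq 924 L C_1 (m|I|)^{1/4}$. Since $\sqrt r \leq (m|I|)^{1/4}$ for $|I| \geq r$, the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
If $r < L$, then $m = d$ by Lemma~\ref{lem:relations}. The vectors $\gamma_i b^i$ from Lemma~\ref{lem:rows} with $F = \{0\}$ then form a family as required with $k = 0$.

Let $r \geq L$. We take $F$ and $\gamma$ from Lemma~\ref{lem:rows} as well as $\xi$ and $\delta$ from Lemma~\ref{lem:repair}, and we set $\omega = \gamma + \delta$. Since $\B^d \subset (\B^d \cap F) + (\B^d \cap F^\perp)$, we have
\begin{equation} \label{eq:cover}
    \B^d \subset \sum_{v \in X} \xi_v [-v,v] + \sum_{i \in [m]} \omega_i [-b^i,b^i].
\end{equation}
With $C_3 = 4C_1 + C_2$, we also have
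\begin{equation} \label{eq:profile}
    \sum_{i \in I} \omega_i \leq C_3 (m|I|)^{1/4} \quad \text{whenever } |I| \geq r.
\end{equation}

Take a relation $\sum_{l} \alpha_l u^l = Ra$ that shows that $r$ is reached, and scale it to mass $16 C_3 \sqrt m$. By \eqref{eq:reached}, there are $r$ indices with $|a_i| \geq 2 C_3 m^{1/4} r^{-3/4}$. By \eqref{eq:profile}, this bound is at least twice the average of $\omega_i$ over these indices. Thus, at least $r/2$ indices satisfy $|a_i| \geq \omega_i$.

Our family consists of the vectors $\max\{\omega_i, |a_i|\}\, b^i$, the vectors $\xi_v v$ with $\xi_v \neq 0$, and the vectors $|\alpha_l| u^l$ with $\alpha_l \neq 0$. Its zonotope contains $\B^d$ by \eqref{eq:cover}, and its weight is at most $18 C_3 \sqrt m \leq 18 C_3 \sqrt{2d}$. It has $d+k$ members, where
\[
    k \leq (m-d) + \frac{r}{L} + \frac{r}{L} \leq \frac{3r}{L} = \frac{r}{2M}.
\]
The scaled relation is a linear dependence among these members with coefficients in $[-1,1]$. At least $r/2 \geq Mk$ of the coefficients have absolute value $1$.
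\end{proof}

\section{Removing the Surplus Points}
\label{sec:closing}

We call a family \emph{balanced} if its members sum to zero. Let a balanced family have weight $w$ and zonotope $Z$, and let $S \subset X$ be the set of its underlying points. Then $0 \in \conv(S)$, and $\sum_j \tau_j z^j = \sum_j (1+\tau_j) z^j$ for all $\tau_j \in [-1,1]$. Hence,
\begin{equation} \label{eq:balanced}
    Z \subset 2w \conv(S).
\end{equation}
Our goal is therefore a balanced family with at most $2d$ members and a large zonotope.

To control the zonotope when members are deleted, we use the following lemma. It is a variant of Elton's argument \cite{El}, with the required mean width bound coming from the formula for the expected face dimension of a Gaussian projection (cf.~\cite{MW}). We use the Sauer--Shelah lemma \cite{Sa,Sh} in the following form: if a subset of $\{-1,1\}^n$ has more than $\sum_{i \leq h} \binom ni$ elements, then its restriction to some set of more than $h$ coordinates contains every sign vector.

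\begin{lemma} \label{lem:shatter}
Let the polytope $\Omega \subset [-1,1]^n$ be cut out of the cube by finitely many inequalities $|x^T a^i| \leq \rho_i$ with $\rho_i \geq 0$. Let $t \leq n/1000$ be a positive integer such that at most $t$ of these inequalities hold with equality at any point of $\Omega$. Then there exists $J \subset [n]$ with $|J| > n/200$ such that every vector in $[-1,1]^J$ is the restriction of a point of $\Omega$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the nearest point map onto $2\Omega$ and let $g$ be a standard Gaussian vector in $\R^n$. The map $\Pi$ is Lipschitz and piecewise affine. Almost everywhere, its divergence at $g$ is the dimension of the smallest face of $2\Omega$ containing $\Pi(g)$. Since $\|\Pi(g)\| \leq \|g\|$, at most $\|g\|^2/4$ coordinates of $\Pi(g)$ equal $\pm 2$. This face thus has dimension at least $n - t - \|g\|^2/4$. Gaussian integration by parts gives
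\begin{equation} \label{eq:width}
    \E \max_{x \in \Omega} g^T x
    \geq \frac12\, \E\, g^T \Pi(g)
    = \frac12\, \E \operatorname{div} \Pi(g)
    \geq \frac12 \Big( \frac{3n}{4} - t \Big)
    \geq 0.374\, n.
\end{equation}

Every vertex of $\Omega$ has at least $n-t$ coordinates in $\{-1,1\}$. For each vertex, we keep $n-t$ such coordinates and replace the other $t$ by zero. This moves the vertex by at most $\sqrt t$. If $\mathcal P$ is the set of the resulting vectors, then the usual bound for Gaussian maxima shows
\[
    \E \max_{x \in \Omega} g^T x \leq \sqrt{2n \log |\mathcal P|} + \sqrt{tn}.
\]
Together with \eqref{eq:width} and $\sqrt{tn} \leq 0.032\, n$, we obtain $|\mathcal P| \geq e^{0.058 n}$.

There are at most $\binom nt \leq (1000e)^{n/1000} \leq e^{0.008n}$ possible supports. Hence, at least $e^{0.05n}$ vectors in $\mathcal P$ share their support. Since
\[
    \sum_{i \leq n/200} \binom ni \leq (200e)^{n/200} < e^{0.05n},
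\]
the Sauer--Shelah lemma provides a subset $J$ of this support with $|J| > n/200$ on which the vertices of $\Omega$ realize all sign vectors. The claim follows by convexity.
\end{proof}

The next proof distinguishes two cases. Either a bounded change of the weights makes $k$ of the $d$ balancing points superfluous, or these points can take over the role of many members of the original family. In the second case, the long dependence lets us delete $k$ of those members.

\begin{lemma} \label{lem:closing}
Let $X$, $Q$, and $s$ be as in Theorem~\ref{thm:steinitz}. Let $z^1, \ldots, z^{d+k}$ be a family with weight $w$ and zonotope $Z$ that satisfies condition~(ii) of Theorem~\ref{thm:family} with $M = 4000$. Then there exists a balanced family with at most $2d$ members and weight at most $18sw$ whose zonotope $Z'$ satisfies $Z \subset 3Z'$.
\end{lemma}
\begin{proof}
Replacing $\nu$ with $-\nu$ if necessary, we may assume that $I = \{j : \nu_j = -1\}$ has at least $2000k$ elements. For $j \notin I$, we replace $z^j$ with $2z^j$ and $\nu_j$ with $\nu_j/2$. This enlarges the zonotope, at most doubles the weight, and ensures $|\nu_j| \leq \frac12$ outside $I$.

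We now have
\begin{equation} \label{eq:asym}
    -\sum_{j \in [d+k]} z^j \in -2wQ \subset 2swQ.
\end{equation}
By Carath\'eodory's theorem applied in a facet of $Q$, there exist a basis $p^1, \ldots, p^d$ of $\R^d$ in $X$ and $\mu \in [0,\infty)^d$ with
\begin{equation} \label{eq:closure}
    \sum_{j \in [d+k]} z^j + \sum_{i \in [d]} \mu_i p^i = 0
    \quad \text{and} \quad
    \|\mu\|_1 \leq 2sw.
\end{equation}
We regard vectors in $\R^I$ as vectors in $\R^{d+k}$ that vanish outside $I$. Define the linear map $D \colon \R^I \to \R^d$ by
\begin{equation} \label{eq:response}
    \sum_{j \in I} x_j z^j + \sum_{i \in [d]} (Dx)_i\, p^i = 0,
\end{equation}
and consider the origin-symmetric polytope
\[
    \Omega = \{ x \in [-1,1]^I : |(Dx)_i| \leq 2\mu_i \text{ for all } i \in [d] \}.
\]

First, assume that some $x \in \Omega$ satisfies $|(Dx)_i| = 2\mu_i$ for at least $2k$ indices. This includes the case $k = 0$. Replacing $x$ with $-x$ if necessary, we have $(Dx)_i = -2\mu_i$ for at least $k$ indices. The vectors
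\[
    \big(1 + \tfrac12 x_j\big) z^j
    \quad \text{and} \quad
    \big(\mu_i + \tfrac12 (Dx)_i\big) p^i
\]
have non-negative coefficients and sum to zero by \eqref{eq:closure} and \eqref{eq:response}. At most $2d$ of the coefficients are non-zero. The resulting family has weight at most $3w + 4sw$ and satisfies $Z \subset 2Z'$.

Otherwise, Lemma~\ref{lem:shatter} applies with $n = |I|$ and $t = 2k$. Let $J \subset I$ be the set it provides, so that $|J| > 10k$. A vertex $x$ of the section $\Omega \cap \R^J$ has at least $|J| - 2k \geq 2k$ coordinates in $\{-1,1\}$. By symmetry, we may assume that at least $k$ of them equal $-1$. We define
\[
    \alpha_j = 2(1 + \nu_j) + 1 + x_j
    \quad \text{and} \quad
    \mu_i' = 3\mu_i + (Dx)_i.
\]
Then $\sum_j \alpha_j z^j + \sum_i \mu_i' p^i = 0$ by \eqref{eq:closure}, \eqref{eq:response}, and $\sum_j \nu_j z^j = 0$. We have $\mu_i \leq \mu_i' \leq 5\mu_i$ for all $i \in [d]$, and $1 \leq \alpha_j \leq 4$ for $j \notin J$. For $j \in J$, we have $\alpha_j = 1 + x_j \in [0,2]$, and at least $k$ of these values vanish. We thus obtain a balanced family with at most $2d$ members and weight at most $8w + 10sw$.

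Its zonotope $Z'$ clearly contains $\sum_{j \notin J} [-z^j,z^j]$. Finally, let $\tau \in [-1,1]^J$. By the choice of $J$, there exists $y \in \Omega$ that agrees with $\tau$ on $J$. Now, \eqref{eq:response} gives
\[
    \sum_{j \in J} \tau_j z^j
    = - \sum_{j \in I \setminus J} y_j z^j - \sum_{i \in [d]} (Dy)_i\, p^i
    \in 2Z'.
\]
Altogether, $Z \subset 3Z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steinitz}]
We apply Lemma~\ref{lem:closing} to the family from Theorem~\ref{thm:family} with $M = 4000$. Let $S$ be the set of points underlying the resulting balanced family. Then $|S| \leq 2d$, and \eqref{eq:balanced} shows
\[
    \B^d \subset Z \subset 3Z' \subset 108\, C_{4000}\, s \sqrt d\, \conv(S). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:helly}]
Let $K_1, \ldots, K_N$ be the given sets and $\Delta = \diam(K)$. After a translation, we have $-K \subset s(K) K$. The origin is then an interior point of $K$, and $K \subset \Delta \B^d$. The polar sets $K_i^\circ$ are compact and satisfy $K^\circ = \conv(\bigcup_i K_i^\circ)$. Hence, there exists a finite set $X \subset \bigcup_i K_i^\circ$ whose convex hull $Q$ contains $\frac12 K^\circ$. It follows that
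\[
    \frac{1}{2\Delta} \B^d \subset Q
    \quad \text{and} \quad
    -Q \subset -K^\circ \subset s(K) K^\circ \subset 2s(K) Q.
\]
Theorem~\ref{thm:steinitz} provides $S \subset X$ with $|S| \leq 2d$ and $S^\circ \subset 4C s(K) \sqrt d\, \Delta \B^d$. For each $v \in S$, we choose an index $i$ with $v \in K_i^\circ$. The intersection of the chosen sets lies in $S^\circ$.
\end{proof}

We close with a remark on the general conjecture. The asymmetry enters the proof only in \eqref{eq:asym}, where it is applied to a single vector. For arbitrary $X$, it would therefore suffice to prove Theorem~\ref{thm:family} with the additional property that $-\sum_j \tau_j z^j \in C\sqrt d\, \conv(X)$ for all $\tau \in [1,2]^{d+k}$. Our construction controls the total weight of the family but not the direction of these sums, and we leave this question open.

\end{document}
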